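\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thrm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\operatorname{e-dim}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[The Hurewicz theorem for extension dimension]
{A short proof of the Hurewicz theorem for extension dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hurewicz type theorems of Chigogidze and Valov, for closed maps onto
finite-dimensional spaces and onto $C$-spaces, are proved without
selections, function spaces or nerves. The assumption that the domain is a
$k$-space turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

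If all fibers of a map $f\colon X\to Y$ of metric compacta have dimension
at most $n$, then $\dim X\leq n+\dim Y$. This theorem of Hurewicz has
several counterparts in extension theory. There one writes $\e X\leq K$
when $K$ is an absolute extensor of $X$, so that the $n$-sphere in the role
of $K$ gives back the inequality $\dim X\leq n$. Dranishnikov and Uspenskij
\cite{du} treated light maps of compact spaces, and further results for
compacta are due to Dranishnikov, Repov\v{s} and \v{S}\v{c}epin \cite{drs}
and to Levin and Lewis \cite{ll}. Our subject is the following theorem of
Chigogidze and Valov \cite{cv}.

\begin{thrm}
Suppose that $X$ and $Y$ are metrizable, $\dim Y\leq m$, and $K$ is a
$CW$-complex. If there is a closed map $f\colon X\to Y$ with
$\e(f^{-1}(y)\times\I^m)\leq K$ for all $y\in Y$, then $\e X\leq K$.
\end{thrm}

In its full form \cite[Theorem 2.4]{cv}, the theorem allows $X$ to be a
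$k$-space, $Y$ to be paracompact, and $K$ to be any absolute neighborhood
extensor of $X\times\I^m$. We prove this form, with $X$ an arbitrary space,
as Theorem \ref{T:H}.

The proof in \cite{cv} replaces the extension problem by a set-valued map
from $Y$ to the space of maps of $X$ into the cone over $K$. The Ascoli
theorem and the exponential law show that this set-valued map is strongly
lower semi-continuous and has $(m-1)$-connected values. A selection theorem
of Michael and Uspenskij \cite[Remark 2]{us} then supplies the extension.
Brodsky and Chigogidze \cite{bc} take the same route with another selection
theorem. Gutev \cite{g1,g2} has generalized the selection theorems of
\cite{us} and streamlined their proofs. His arguments build maps inductively
on complexes obtained from nerves of covers.

Our proof rests on one observation. Local extensions of a map need not agree
where their domains overlap, but if we place them at different levels of
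$X\times\I$, they do not overlap at all. Together they form a single map on
a closed subset of $X\times\I$, and this map can be treated in the same way.
After $m+1$ rounds we have a map on a closed subset of $X\times\I^{m+1}$.
Since $\dim Y\leq m$, this subset contains the graph of a map
$X\to\I^{m+1}$, and restriction to the graph solves the original problem.
The only tools are the Tietze theorem and Ostrand's description of covering
dimension, whose short proof we recall.

One feature is inherited from \cite{us} and \cite{g2}: a sequence of covers
of $Y$ is constructed first, and only then is one disjoint family inscribed
in each of them. Placing extensions at different levels does the work done
there by cones over complexes. We have not seen this device used for the
purpose before.

Section \ref{S:C} shows that the same construction, continued indefinitely,
proves the theorem for maps onto $C$-spaces \cite[Theorem 3.2]{cv}, again
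for arbitrary $X$. We do not discuss the characterization of neighborhood
extensors for $C$-spaces in \cite{cv}, which is independent of these
theorems.

\section{Hurewicz's theorem for extension dimension}\label{S:H}

Maps are continuous, $\I=[0,1]$, and paracompact spaces are Hausdorff. No
other separation axioms are assumed. We write $K\in AE(Z)$, or $\e Z\leq K$,
if each map from a closed subset of $Z$ into $K$ extends over $Z$. We write
$K\in ANE(Z)$ if each such map extends over a neighborhood of its domain.
Both properties pass from $Z$ to its closed subspaces.

Let $\omega$ be an open cover of $Y$. Call a set $D\subset Y$
\emph{$\omega$-split} if it is closed and is covered by pairwise disjoint
open sets, each contained in a member of $\omega$. We begin with the usual
passage from a fiber of a closed map to the nearby fibers.

\begin{lem}\label{L:loc}
Let $p\colon Z\to Y$ be a closed map into a Hausdorff space. Suppose that
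$K\in ANE(Z)$ and that $K\in AE(p^{-1}(y))$ for all $y\in Y$. Then for each
closed $B\subset Z$ and each map $g\colon B\to K$ there is an open cover
$\omega$ of $Y$ such that $g$ extends over $B\cup p^{-1}(D)$ whenever $D$ is
$\omega$-split.
\end{lem}

\begin{proof}
Given $y\in Y$, extend $g$ first over the closed set $B\cup p^{-1}(y)$, and
then to a map $g_y$ on an open neighborhood $W_y$ of this set. Since $p$ is
closed, $U_y=Y\setminus p(Z\setminus W_y)$ is an open neighborhood of $y$,
and $p^{-1}(U_y)\subset W_y$. Put $\omega=\{U_y:y\in Y\}$.

Let a closed set $D$ be covered by pairwise disjoint open sets
$V\subset U_{y(V)}$. The restrictions $g_{y(V)}|p^{-1}(V\cap D)$ form a map
on the closed set $p^{-1}(D)$. It agrees with $g$ on $B\cap p^{-1}(D)$, so
the two maps can be pasted together.
\end{proof}

The dimension of $Y$ enters through a classical fact, due to Ostrand
\cite{os}; see also \cite[Section 3.2]{en}. We include the standard proof.

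\begin{pro}\label{P:O}
For every open cover $\omega$ of a paracompact space $Y$ there is a locally
finite sequence $D_0,D_1,\dots$ of $\omega$-split sets whose interiors cover
$Y$. If $\dim Y\leq m$, then $m+1$ sets $D_0,\dots,D_m$ suffice.
\end{pro}

\begin{proof}
Take a locally finite open refinement $\{U_a\}$ of $\omega$. If
$\dim Y\leq m$, choose it so that no point lies in more than $m+1$ members
(Dowker's theorem, see \cite[Section 3.2]{en}). Let $\{\lambda_a\}$ be a
partition of unity with $\lambda_a=0$ outside $U_a$. For each nonempty finite
set $\sigma$ of indices put
\[
V_\sigma=\Big\{y:\min_{a\in\sigma}\lambda_a(y)>
\sup_{a\notin\sigma}\lambda_a(y)\Big\}\subset\bigcap_{a\in\sigma}U_a,
\]
where $\sup\emptyset=0$. These sets are open, and $y\in V_\sigma$ for
$\sigma=\{a:\lambda_a(y)>0\}$. Distinct $\sigma$ of equal size give disjoint
sets $V_\sigma$. The unions $V_i=\bigcup_{|\sigma|=i+1}V_\sigma$ form a
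locally finite open cover, and $V_i=\emptyset$ for $i>m$ when $\dim Y\leq m$.
By normality there are closed sets $D_i\subset V_i$ whose interiors cover
$Y$.
\end{proof}

\begin{thm}\label{T:H}
Let $f\colon X\to Y$ be a closed map into a paracompact space with
$\dim Y\leq m$. Suppose that $K\in ANE(X\times\I^m)$ and that
$K\in AE(f^{-1}(y)\times\I^m)$ for all $y\in Y$. Then $K\in AE(X)$.
\end{thm}

\begin{proof}
Let $A_0\subset X$ be closed and let $h_0\colon A_0\to K$ be the map to be
extended. Put $X_k=X\times\I^k$, and let $f_k\colon X_k\to Y$ be the
projection onto $X$ followed by $f$. The map $f_k$ is closed because $\I^k$
is compact. For $k\leq m$ the cube $\I^k$ is a face of $\I^m$, so Lemma
\ref{L:loc} applies to $f_k$.

\medskip
\emph{Step $1$. Placing local extensions at different levels.}
We define closed sets $A_k\subset X_k$ and maps $h_k\colon A_k\to K$ for
$k\leq m+1$. Suppose that $h_k$ is defined and $k\leq m$. Lemma \ref{L:loc}
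and Proposition \ref{P:O} give closed sets $E_{k,0},\dots,E_{k,m}$ whose
interiors cover $Y$, and extensions
$g_{k,i}\colon A_k\cup f_k^{-1}(E_{k,i})\to K$ of $h_k$. In
$X_{k+1}=X_k\times\I$ put
\[
A_{k+1}=(A_k\times\I)\cup
\bigcup_i\big(f_k^{-1}(E_{k,i})\times\{2^{-i}\}\big),
\]
\[
h_{k+1}(z,t)=
\begin{cases}
h_k(z)&\text{if } z\in A_k,\\
g_{k,i}(z)&\text{if } f_k(z)\in E_{k,i}\text{ and } t=2^{-i}.
\end{cases}
\]
The pieces of $A_{k+1}$ are closed, those at different levels $2^{-i}$ are
disjoint, and each $g_{k,i}$ extends $h_k$. Hence $A_{k+1}$ is closed, and
$h_{k+1}$ is well defined and continuous.

\medskip
\emph{Step $2$. Restricting to a graph.}
Let $\omega_k=\{\Int E_{k,i}\}_i$. Apply Proposition \ref{P:O} to a common
open refinement of $\omega_0,\dots,\omega_m$. We obtain
$Y=D_0\cup\dots\cup D_m$, where $D_k$ is $\omega_k$-split. Thus there is a
locally constant function $i_k$ on $D_k$ with $y\in E_{k,i_k(y)}$ for all
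$y\in D_k$. By the Tietze theorem, $y\mapsto 2^{-i_k(y)}$ extends to a map
$\varphi_k\colon Y\to\I$. Define $s_k\colon X\to X_k$ by
\[
s_0(x)=x,\qquad s_{k+1}(x)=\big(s_k(x),\varphi_k(f(x))\big).
\]
Since $f_k\circ s_k=f$, the formulas of Step 1 show that:
\begin{enumerate}
\item if $f(x)\in D_k$, then $s_{k+1}(x)\in A_{k+1}$;
\item if $s_k(x)\in A_k$, then $s_{k+1}(x)\in A_{k+1}$ and
$h_{k+1}(s_{k+1}(x))=h_k(s_k(x))$.
\end{enumerate}
The sets $D_k$ cover $Y$, so (1) and (2) give $s_{m+1}(X)\subset A_{m+1}$.
By (2), the map $h_{m+1}\circ s_{m+1}\colon X\to K$ extends $h_0$.
\end{proof}

The last map $h_{m+1}$ is never extended. This is why the hypotheses involve
only $\I^m$, although the construction reaches $X\times\I^{m+1}$.

The next statement contains the theorem quoted in the Introduction, as well
as \cite[Corollary 2.5]{cv}.

\begin{cor}\label{C:H}
Let $f\colon X\to Y$ be a closed map into a paracompact space with
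$\dim Y\leq m$. Assume that $X$ is metrizable or, more generally, that all
contractible $CW$-complexes belong to $AE(X\times\I^m)$. If a $CW$-complex
$K$ satisfies $\e(f^{-1}(y)\times\I^m)\leq K$ for all $y\in Y$, then
$\e X\leq K$.
\end{cor}

\begin{proof}
By Theorem \ref{T:H}, it is enough to know that $K\in ANE(X\times\I^m)$. For
metrizable $X$ this is the classical fact that $CW$-complexes are absolute
neighborhood extensors of metrizable spaces (see \cite{dy}). Under the more
general assumption, extend a given map to a map of $X\times\I^m$ into the
cone over $K$. The complement of the vertex is open and retracts onto $K$,
which gives an extension over a neighborhood.
\end{proof}

\section{$C$-spaces}\label{S:C}

Following Addis and Gresham \cite{ag}, we call $Y$ a $C$-space if, given
open covers $\omega_0,\omega_1,\dots$ of $Y$, one can choose for each $k$ a
disjoint open family $\gamma_k$ refining $\omega_k$ so that these families
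together cover $Y$. When $Y$ is also paracompact, there are closed sets
$D_k\subset\bigcup\gamma_k$ whose interiors cover $Y$. Each $D_k$ is then
$\omega_k$-split, which is what Step 2 requires.

\begin{thm}\label{T:C}
Let $f\colon X\to Y$ be a closed map into a paracompact $C$-space. Suppose
that $K\in ANE(X\times\I^k)$ and $K\in AE(f^{-1}(y)\times\I^k)$ for all
$k\geq 0$ and all $y\in Y$. Then $K\in AE(X)$.
\end{thm}

\begin{proof}
Let $A_0\subset X$ be closed and let $h_0\colon A_0\to K$ be a map. Carry out
Step 1 of the proof of Theorem \ref{T:H} for all $k\geq0$. Proposition
\ref{P:O} now provides a locally finite sequence $E_{k,0},E_{k,1},\dots$ in
place of a finite one. The pieces of $A_{k+1}$ therefore form a locally
finite closed family, so $A_{k+1}$ is still closed and $h_{k+1}$ is still
continuous.

Put $\omega_k=\{\Int E_{k,i}\}_i$ and choose $\omega_k$-split sets $D_k$
whose interiors cover $Y$. Define $\varphi_k$ and $s_k$ as in Step 2, and let
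$B_k=s_k^{-1}(A_k)$. By (2), we have $A_0=B_0\subset B_1\subset\cdots$, and
each map $h_k\circ s_k\colon B_k\to K$ extends the preceding one. By (1),
$B_{k+1}$ contains $f^{-1}(D_k)$, so the interiors of the sets $B_k$ cover
$X$. The union of these maps is thus a continuous extension of $h_0$ over
$X$.
\end{proof}

\end{document}
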